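\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newcommand\les{\lesssim}
\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\Z{\mathbb{Z}}
\renewcommand\S{\mathbb{S}}
\renewcommand\H{\mathbb{H}}
\newcommand\cV{\mathcal V}
\newcommand\cM{\mathcal M}
\newcommand\cN{\mathcal N}
\newcommand\cU{\mathcal U}
\newcommand\cC{\mathcal C}
\newcommand\cF{\mathcal F}
\newcommand\dv{\operatorname{div}}
\newcommand\curl{\operatorname{curl}}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lema}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{conjecture}[theo]{Conjecture}
\numberwithin{equation}{section}

\begin{document}
\title{Schr\"odinger Maps in two spatial dimensions: large energy without symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove global regularity and scattering for an open, invariant class of Schr\"odinger maps from $\R^{2+1}$ to $\H^2$ with arbitrarily large energy and no symmetry. We also show, at every energy, that a solution which blows up or fails to scatter produces a classical, eternal, almost periodic bubble.
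\end{abstract}
\maketitle

\section{Introduction}

Let $\H^2=\{y_3^2-y_1^2-y_2^2=1,\ y_3>0\}$ and $o=(0,0,1)$. We write $\times$ for the usual cross product followed by $\mathrm{diag}(1,1,-1)$, and we measure tangent vectors in the hyperbolic metric. A Schr\"odinger map $u:I\times\R^2\to\H^2$ is a solution of
\begin{equation}\label{SM}
u_t=u\times\Delta u,\qquad u(0)=u_0 .
\end{equation}
The conserved energy and the scattering size,
\[
E(u)=\frac12\int|\nabla u|^2dx,\qquad S_I(u)=\int_I\int|\nabla u|^4dxdt,
\]
are both unchanged by parabolic rescaling. We call a solution \emph{smooth} if $u-o\in C(I;H^\infty)$. The local theory is classical, see \cite{DW}, \cite{Mc}.

\begin{theo}\label{local}
If $u_0-o\in H^\infty$, then \eqref{SM} has a unique maximal smooth solution. It continues past any finite time up to which its Sobolev norms stay bounded.
\end{theo}

Bejenaru, Ionescu, Kenig and Tataru \cite{H2} stated the following conjecture, and proved it for $m$-equivariant maps with $m\ne0$.

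\begin{conjecture}\label{conj}
Finite energy solutions of \eqref{SM} are global and scatter.
\end{conjecture}

Without symmetry, the global results known to us require a small critical norm. Small energy is treated in \cite{BIKT} for $\S^2$ and in \cite{Li} for compact K\"ahler targets, and small Besov norms in \cite{Sm}, \cite{Do4}. For large data there are the continuation criteria of Dodson and Smith \cite{DS} and of Chung and Han \cite{CH1}. For $\S^2$, equivariant maps with energy below $4\pi$ were treated in \cite{S2}. Without symmetry, scattering fails in that range: Wei \cite{We} and Chung and Han \cite{CH2} recently constructed the travelling waves found numerically by Cooper \cite{Co}. Their energies approach $\|Q\|_2^2<4\pi$, where $Q$ is the ground state of $\Delta Q-Q+Q^3=0$.

Our first result involves two more conserved quantities, the mass and the momentum
\[
N(u)=\int(u_3-1)dx,\qquad P(u)=\int\frac{u_1\nabla u_2-u_2\nabla u_1}{1+u_3}dx .
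\]
One always has $E\ge|P|^2/N$, see \eqref{Exi}.

\begin{theo}\label{MT}
There is an absolute constant $\epsilon_0>0$ with the following property. Let $u_0$ be nonconstant, with $u_0-o\in H^\infty$ and
\begin{equation}\label{defect}
E(u_0)\le\frac{|P(u_0)|^2}{N(u_0)}+\epsilon_0 .
\end{equation}
Then the solution of \eqref{SM} is global, its Sobolev norms are bounded, and $S_\R(u)\le C(E(u_0))$. In the Coulomb gauge, $\nabla u$ scatters in $L^2$ to free Schr\"odinger waves as $t\to\pm\infty$.
\end{theo}

The constant $\epsilon_0$ does not depend on the energy. Condition \eqref{defect} is invariant under the flow and under scaling, and its strict form is open. It holds at every energy level. Indeed, for $0\ne\varphi\in C_c^\infty$ define $u$ by
\[
(1+u_3)^{-\frac12}(u_1+iu_2)=|\xi|^{-1}e^{i\xi\cdot x}\varphi(x).
\]
As $\xi\to\infty$ we have $E\to\|\varphi\|_2^2$ and $E-|P|^2/N\to0$. This is the regime of the counterexamples in \cite{We}, \cite{CH2}, so the sign of the curvature is essential.

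Our second result places no restriction on the data. It is a counterpart of the dichotomy of Sterbenz and Tataru \cite{ST} for wave maps.

\begin{theo}\label{BT}
i) Let $\cF$ be a family of smooth solutions with bounded energies and unbounded scattering sizes, and let $k\ge2$. Then there are $u_n\in\cF$, parameters $t_n,x_n,\lambda_n$ and isometries $g_n$ of $\H^2$ such that
\[
g_nu_n(t_n+\lambda_n^{-2}t,x_n+\lambda_n^{-1}x)\to U(t,x)\quad\text{in }L^1_{loc}(\R\times\R^2).
\]
Here $U$ is a nonconstant finite energy solution of class $C^k$ on all of $\R\times\R^2$. In the Coulomb gauge, $\nabla U(t)$ stays in a compact subset of $L^2$ modulo scaling and translation.

ii) The same is true for the target $\S^2$ if $\sup_{\cF}E<\|Q\|_2^2$.
\end{theo}

The family may consist of one solution with infinite scattering size. Hence a smooth solution of \eqref{SM} either is global and scatters, or produces such a bubble $U$.

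We do not settle Conjecture \ref{conj}. For smooth data, Theorem \ref{BT} reduces it to a Liouville theorem for classical eternal solutions, and we are able to exclude the bubble only under \eqref{defect}. The difficulty is the lack of Galilean invariance: the mass current of \eqref{SM} is not a constant multiple of the momentum density.

The overall scheme is that of Kenig and Merle \cite{KM}, carried out for wave maps by Krieger and Schlag \cite{KS}. We minimize among weak limits, so no stability theory for \eqref{SM} is needed. The smoothing estimate of Section \ref{LIN} is a variant of the bilinear virial identities of Planchon and Vega \cite{PV}, which were applied to Schr\"odinger maps in \cite{Sm}, \cite{Do3}. It is also related to Y. Zhou's div-curl lemma and to the density-flux identities of Ifrim and Tataru. Section \ref{REG} adapts Dodson's long time Strichartz estimates \cite{Do1}; see \cite{Wa} for recent related work on NLS. The momentum and virial identities go back to \cite{PT}, \cite{GS}, and in the equivariant hyperbolic case to \cite{H2}.

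\subsection{Notation}

Implicit constants may depend on an upper bound for the energy. The norm $\|\cdot\|_p$ is taken in space-time, unless the function depends only on $x$. Frequencies $\lambda,\mu,\nu$ are dyadic. The projection $f_{\le\lambda}=P_{\le\lambda}f$ has a smooth symbol which equals $1$ for $|\xi|\le\lambda$ and $0$ for $|\xi|\ge2\lambda$. For $\omega\in\{\pm e_1,\pm e_2\}$ set
\[
\Sigma_{\lambda,\omega}=\{|\xi|\le4\lambda,\ \xi\cdot\omega\ge\lambda/8\}.
\]
We fix a scale invariant smooth partition of unity $m_{\lambda,\omega}$ subordinate to these sets. We write $\cM$ for the maximal function in $x$, and $\nabla^\perp=(-\partial_2,\partial_1)$. The function $\chi_R$ is a cutoff to the ball $B_{2R}$ which equals $1$ on $B_R$.

Fix a radial function $\kappa\approx\langle x\rangle^{-10}$ with integral one, with $|\nabla\kappa|\les\kappa$, and with spectrum in $|\xi|\le1/100$. Let $\kappa_\mu=\mu^2\kappa(\mu\,\cdot)$. Then $\kappa_\mu*\kappa_{\mu'}\approx\kappa_{\min(\mu,\mu')}$. If $f$ has frequency $\les\mu$, then $|f|+\mu^{-1}|\nabla f|\les\kappa_\mu*|f|$.

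\subsection{Results from the literature}

Let $\mathcal S=L^\infty L^2\cap L^3L^6\subset L^4$ and $\cN=L^1L^2+L^{4/3}$. Let $\|F\|_{V^2}$ be the supremum plus the $2$-variation of $e^{-it\Delta}F(t)$ in $L^2$. We use four facts.

(F1) Duhamel's operator maps $\cN$ to $V^2$, and $V^2\subset\mathcal S$. A continuous $F\in V^2$ is within $\delta\|F\|_{V^2}$ in $L^4$ of a function which is a free wave on each of $O_\delta(1)$ intervals \cite{HHK}.

(F2) Let $f_n$ be bounded in $L^2$ and let $\delta>0$. Along a subsequence, $e^{it\Delta}f_n$ is within $\delta$ in $L^4$ of a finite sum of fixed free waves acted on by translations, dilations and Galilean boosts. These waves are nonzero weak limits in the corresponding frames \cite{MV}, \cite{BV}.

(F3) Solutions of $(i\partial_t+\Delta)F=\frac12|F|^2F$ in $\R^{2+1}$ obey $\|F\|_4\le C(\|F(0)\|_2)$ \cite{Do1}. With the opposite sign this holds if $\|F(0)\|_2^2<2\|Q\|_2^2$ \cite{Do2}. The bound is stable under small errors in $L^{4/3}$ \cite{TVZ}.

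(F4) If $f\ge0$ and $\{f>0\}\subset\R^2$ has finite measure, then $\int_{f>0}\exp(4\pi f^2/\|\nabla f\|_2^2)dx\le C|\{f>0\}|$ \cite{Mo}.

\section{The Coulomb gauge and weak solutions}\label{GAUGE}

\subsection{The differentiated system}

We follow \cite{CSU}, \cite{H2}. Given a smooth solution and a unit tangent field $v$ along it, set
\[
\psi_a=\langle\partial_au,v\rangle+i\langle\partial_au,u\times v\rangle,\qquad A_a=\langle\partial_av,u\times v\rangle,\qquad D_a=\partial_a+iA_a,
\]
where $a=0,1,2$ and $\partial_0=\partial_t$. We write $\psi=(\psi_1,\psi_2)$ and $A=(A_1,A_2)$. For $\phi\in\C^2$ let
\[
\beta(\phi)=\Im(\bar\phi_1\phi_2)=\tfrac12\bar\phi\cdot\sigma\phi,\qquad
\sigma=\begin{pmatrix}0&-i\\ i&0\end{pmatrix},\qquad
T_{jk}(\phi)=\Re(\bar\phi_j\phi_k)-\tfrac12\delta_{jk}|\phi|^2 .
\]
Then $\psi_0=iD_j\psi_j$ and $D_a\psi_b=D_b\psi_a$. The curvature is given by $\curl A=\beta(\psi)$ and $\partial_tA-\nabla A_0=-\dv T(\psi)$. The connection
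\begin{equation}\label{fields}
A=\nabla^\perp\Delta^{-1}B,\quad B=\beta(\psi),\qquad A_0=\Delta^{-1}\partial_j\partial_kT_{jk}(\psi)
\end{equation}
has the same curvature, so we can reach it by rotating $v$. This is the Coulomb gauge. In it,
\begin{equation}\label{sys}
L\psi=0,\qquad D_1\psi_2=D_2\psi_1,
\end{equation}
where
\[
L=i\partial_t+\Delta-\cV,\qquad \cV=V-2iA\cdot\nabla,\qquad V=A_0+|A|^2+B\sigma .
\]
The matrix $V$ is Hermitian and $\dv A=0$. Since $B\in L^\infty L^1$, fractional integration gives
\begin{equation}\label{basic}
|A_{\le\lambda}|\les\lambda,\qquad \|A\|_4^2+\|\nabla A\|_2\les\|B\|_2,\qquad\|B\|_2+\|V\|_2\les\|\psi\|_4^2 .
\end{equation}

\subsection{Weak solutions}

A \emph{weak solution} on $I$ is a pair $(u,\psi)$ with the following properties.
\begin{itemize}
\item The field $\psi\in L^\infty L^2$ is weakly continuous, lies in $L^4$ over compact subintervals, and solves \eqref{fields}, \eqref{sys}.
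\item The map $u\in C(I;L^1_{loc})$ takes values in $\H^2$ and solves $u_t=\dv(u\times\nabla u)$.
\item For almost every $t$, $u(t)$ and some frame along it belong to $W^{1,1}_{loc}$, and they give rise to $\psi(t)$ and $A(t)$.
\end{itemize}
We often denote it simply by $\psi$. Its energy is $\frac12\|\psi(t)\|_2^2$. The \emph{rescaling} with parameters $(t_0,x_0,\lambda)$ replaces $\psi$ by $\lambda^{-1}\psi(t_0+\lambda^{-2}t,x_0+\lambda^{-1}x)$, and we allow it to move $u$ by an orientation preserving isometry. Weak solutions \emph{converge locally} if $\psi_n\to\psi$ in $L^2_{loc}$ and $u_n\to u$ in $L^1_{loc}(\R^2)$, locally uniformly in the interior of the limiting time interval.

The Euclidean lengths of $\nabla u$ and $u\times\nabla u$ are $\les u_3|\psi|$, and $|\nabla\log u_3|\le|\psi|$. Put $a_R(t)=R^{-2}\int\chi_Ru_3dx$. Trudinger's inequality for $\log u_3$, followed by the equation, gives
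\begin{equation}\label{trud}
R^{-2/p}\|u_3(t)\|_{L^p(B_{2R})}\les_pa_R(t)\quad(p<\infty),\qquad|a_R'|\les R^{-2}a_R .
\end{equation}

\subsection{Conservation laws}

Let $(d,\vartheta)$ be the polar coordinates of $u$ about $o$. Set
\[
q=u_3-1,\qquad\alpha=q\nabla\vartheta,\qquad j=(q+2)\alpha,\qquad\mathfrak v=\frac{2|\nabla d|^2}{q+2}+2q(q+1)|\nabla\vartheta|^2 .
\]
Thus $N=\int q$, $P=\int\alpha$ and $|\nabla u|^2=|\nabla d|^2+q(q+2)|\nabla\vartheta|^2$. Smooth solutions satisfy
\begin{equation}\label{laws}
\partial_tq+\dv j=0,\qquad\partial_t\alpha+\dv T(\psi)+\tfrac12\nabla\mathfrak v=\nabla\Delta\log(1+q/2).
\end{equation}
The first law is the third component of \eqref{SM}. For the second, note that $q\,\mathrm d\vartheta$ is a smooth primitive of the area form. Hence $\curl\alpha=B$ and $\partial_t\alpha-\nabla(q\vartheta_t)=-\dv T$. Finally, \eqref{SM} gives
\[
q\vartheta_t=\tanh(d/2)\big(\Delta d-\sinh d\cosh d\,|\nabla\vartheta|^2\big)=\Delta\log(1+q/2)-\tfrac12\mathfrak v .
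\]

The laws \eqref{laws} persist under local convergence. Indeed, the components of $\nabla u_n$ in a fixed orthonormal frame of $\H^2$ converge weakly in $L^2_{loc}$. They converge strongly because $|\nabla u_n|=|\psi_n|$. The quantities $\alpha,T,\mathfrak v$ are linear or quadratic in these components, with bounded continuous coefficients.

Let $Z(u)=2(-u_2,u_1,0)/(q+2)$, so that $|Z|^2=4q/(q+2)$. Completing the square, for $\xi\in\R^2$ we have
\begin{equation}\label{Exi}
E_\xi(u):=E-2\xi\cdot P+|\xi|^2N=\int\frac12\sum_k|\partial_ku-\xi_kZ(u)|^2+\frac{|\xi|^2q^2}{q+2}\,dx .
\end{equation}
The minimum over $\xi$ is $E-|P|^2/N$.

\section{The linear problem}\label{LIN}

\subsection{Frequency localized estimates}

Let $\psi$ be a weak solution on a compact interval $J$. In Section \ref{REG} we will have no $L^4$ bound for its low frequencies, so we introduce a threshold $\nu\ge0$. Only $\nu=0$ is used before that section. Set $\ell=\psi_{\le\nu}$, $h=\psi_{>\nu}$ and
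\[
W^2=W_\nu^2=\cM\big(|\ell|^2+|\nabla^2\Delta^{-1}(\ell\otimes\bar\ell)|\big),\qquad Y=Y_\nu(J)=\int_J\int|h|^4+W^2|h|^2dxdt,
\]
\[
a(\lambda)=\|\psi_{>\lambda}\|_4+\|W\psi_{>\lambda}\|_2 .
\]
Thus $W_0=0$, and $Y_\nu\les\|\psi\|_4^4$ for all $\nu$.

In the definition of $W$, the operator $\cM$ may be replaced by $\sup_{\mu\le\nu}\kappa_\mu*$ up to constants. Hence $W(x)\les\langle\nu(x-y)\rangle^5W(y)$, and $W^{\pm1}$ are comparable to functions of frequency $\le\nu$. It follows that on $L^2(W^{\pm2}dx)$, Schwartz convolutions at frequencies $\gtrsim\nu$ are bounded, and dyadic pieces of frequency $\gg\nu$ are almost orthogonal.

For $\mu>0$ put
\[
\phi=\psi_{\le\mu},\qquad c=D_1\phi_2-D_2\phi_1,\qquad s(t)=\|\kappa_\mu*(\bar\phi\otimes L\phi)\|_{L^1_x}+\|\nabla\kappa_\mu*(\bar\phi c)\|_{L^1_x}.
\]
Both $L\phi=[P_{\le\mu},\cV]\psi$ and $c=-i[P_{\le\mu},A\wedge]\psi$ are commutators. The next lemma is proved in the Appendix. In it, $C_0$ is a large absolute dyadic constant.

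\begin{lema}\label{comm}
Assume $Y\le M$ and $\mu\ge C_0^2\nu$. The following hold with constants depending on $M$.

i) We have $|V|+|A|^2+\cM\nabla A+W_\mu^2\les W^2+g$ with $\|g\|_2\les Y^{1/2}$. For $\mu'\ge C_0\nu$,
\[
\|V_{>\mu'}\|_2+\|\nabla A_{>\mu'}\|_2+\|(A\wedge\psi)_{>\mu'}\|_2\les a(\mu'/64).
\]

ii) We have $[m_{\lambda,\omega}(D),\cV]\psi=G'_{\lambda,\omega}+WG''_{\lambda,\omega}$, where
\[
\sum_{\lambda\ge\mu}\|G'_{\lambda,\omega}\|_{4/3}^2\les Y^{1/2}a(\mu/C_0)^2,\qquad\sum_{\lambda\ge\mu}\|G''_{\lambda,\omega}\|_2^2\les a(\mu/C_0)^2 .
\]

iii) We have $\|s\|_{L^1(J)}\les1$.

iv) If $\nu=0$, then for all $\chi\in L^4$ and $m\in C_c^\infty$,
\[
\sum_\lambda\|[m_{\lambda,\omega}(D),\cV]\chi\|_{4/3}^2\les\|\psi\|_4^4\|\chi\|_4^2,
\]
\[
\|[m(D/\lambda),A\cdot\nabla]\chi\|_{4/3}+\lambda\|[m(D/\lambda),A]\chi\|_{4/3}\les_m\|\nabla A\|_2\|\chi\|_4 .
\]
\end{lema}

Now consider $f\in C(J;L^2)$ with spectrum in $\Sigma_{\lambda,\omega}$. After a rotation, $\omega=e_1$. Let $\mu=\lambda/K$, where $K$ is any dyadic number that is large enough in terms of the energy. Fix a bump function $0\le\tilde m\le1$ at scale $\lambda$ which equals $1$ on $\Sigma_{\lambda,\omega}$ and is supported in $\{|\xi|\le8\lambda,\ \xi_1\ge\lambda/16\}$.

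\medskip
\emph{A weight carried by the low frequencies.} Define
\[
\rho=\kappa_\mu*|\phi|^2,\qquad w(t,x_1)=\sum_{\mu'\le\mu}\Big(\frac{\mu'}\mu\Big)^{\frac1{10}}\int\kappa_{\mu'}*\rho\,dx_2,\qquad b=\int_{-\infty}^{x_1}w .
\]
Then $b\les1$, $w\les\mu$, and $|w(x_1)-w(y_1)|\les\mu|x_1-y_1|\langle\mu(x_1-y_1)\rangle^{10}w(y_1)$. Since $\kappa_{\mu'}*\rho$ is essentially constant at scale $1/\mu'$,
\begin{equation}\label{wdom}
\kappa_{\mu'}*\rho\les\mu'(\mu/\mu')^{\frac1{10}}w\quad(\mu'\le\mu),\qquad W_{\nu'}^2\les(\nu'/\lambda)^{\frac12}\lambda w\quad(\nu'\le\mu/2).
\end{equation}
The second bound follows from the first, because $W_{\nu'}^2\les\sum_{\mu'\le\nu'}\langle\log(\nu'/\mu')\rangle\,\kappa_{\mu'}*\rho$.

We use the identity
\begin{equation}\label{cont}
\partial_t|f|^2+2\dv\big(\Im(\bar f\nabla f)+A|f|^2\big)=2\Im(\bar fLf).
\end{equation}
Apply it first to $\phi$ and convolve with $\kappa_\mu$. Only $A_{\le8\mu}$ contributes, so the flux is $O(\mu\rho)$. Therefore $|\partial_tb|\les\mu w+s(t)$.

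Next, write $\xi_1-\lambda/32$ as the square of a smooth symbol on the support of $\tilde m$, and commute this symbol with $w$. This gives
\[
\int w\,\Im(\bar f\partial_1f)dx\ge(\lambda/32-C\mu)\int w|f|^2dx .
\]
Integrating \eqref{cont} against $b$, and using $|A_{\le\mu}|\les\mu\ll\lambda$, we obtain
\begin{equation}\label{kato}
\lambda\|w^{\frac12}f\|_2^2\les(1+\|s\|_{L^1})\|f\|_{L^\infty L^2}^2+\|\nabla A_{>\mu}\|_2\|f\|_4^2+\iint|f||Lf| .
\end{equation}
The constant depends only on the energy. If $\mu\ge1$, the same proof works with $\langle x_1\rangle^{-2}$ in place of $w$. It also works for free waves with spectrum in the support of $\tilde m$, and then the last two terms are absent. By duality on subintervals,
\begin{equation}\label{dual}
\Big\|\int_{t_0}^te^{i(t-t')\Delta}\tilde m(D)(w^{\frac12}g)dt'\Big\|_{V^2}\les(1+\|s\|_{L^1})^{\frac12}\lambda^{-\frac12}\|g\|_2 .
\end{equation}

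\medskip
\emph{An axial gauge.} The Coulomb potential is not dominated by $w$, but an axial one is. Set
\[
B^{lo}=\kappa_\mu*\beta(\phi),\quad T^{lo}=\kappa_\mu*T(\phi),\quad A^{lo}=\nabla^\perp\Delta^{-1}B^{lo},\quad A_0^{lo}=\Delta^{-1}\partial_j\partial_kT^{lo}_{jk},
\]
and $A^{hi}=A-A^{lo}$. Let $\theta=\frac1{2\pi}\arg*B^{lo}$, where $\arg$ is cut along the positive $x_2$ axis. Writing $\mathcal I$ for $\int_{-\infty}^{x_2}$, we have $\nabla\theta=A^{lo}+e_1\mathcal IB^{lo}$. In particular, for every ball of radius $r$,
\begin{equation}\label{BV}
|\theta|\les1,\qquad|\nabla\theta|\les\mu,\qquad\int_{B(x,r)}|\nabla\theta|\les r .
\end{equation}
A direct computation gives
\[
\partial_t\beta(\phi)=-\curl\dv T(\phi)+2\dv\Re(\bar\phi c)+\Im(\bar\phi\cdot\sigma L\phi).
\]
Hence $\partial_t\theta=A_0^{lo}-\mathcal I\partial_kT^{lo}_{k2}+O(s(t))$. We have $|\mathcal IB^{lo}|\les w$ and $|\mathcal I\nabla B^{lo}|+|\mathcal I\nabla T^{lo}|\les\mu w$. Therefore
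\begin{equation}\label{axial}
(i\partial_t+\Delta)(e^{i\theta}f)=H+e^{i\theta}(Lf+\mathcal Q),\qquad|H|\les w(\lambda|f|+|\nabla f|)+s|f|,
\end{equation}
where the constant depends only on the energy, and
\[
\mathcal Q=(V-A_0^{lo}-|A^{lo}|^2)f-2iA^{hi}\cdot\nabla f .
\]
We put $F=\tilde m(D)(e^{i\theta}f)$. By \eqref{BV},
\begin{equation}\label{Ff}
\|[\tilde m(D),e^{i\theta}]\|_{L^p_x\to L^p_x}\les K^{-1},\qquad\text{so}\qquad\|F-e^{i\theta}f\|_{L^p_x}\les K^{-1}\|f\|_{L^p_x}.
\end{equation}

To describe $A^{hi}$, assume $Y\le M$ and $\mu\ge C_0^2\nu$. Let $\eta=\psi_{>\mu/16}$ and $\gamma=\Delta^{-1}\dv\eta$. By \eqref{sys}, $\|\eta-\nabla\gamma\|_2\les\mu^{-1}\|(A\wedge\psi)_{>\mu/16}\|_2$. Also $\beta(\nabla\gamma)=\frac12\curl\Im(\bar\gamma\nabla\gamma)$. With $\Pi$ the Leray projection and $\beta(\cdot,\cdot)$ the polarization of $\beta$, we get
\begin{equation}\label{Ahi}
\begin{split}
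A^{hi}={}&\tfrac12\Pi\,\Im(\bar\gamma\nabla\gamma-\bar\gamma_{\le\mu}\nabla\gamma_{\le\mu})+2\nabla^\perp\Delta^{-1}\beta(\psi_{\le\mu/16},\psi_{>\mu})\\
&+\nabla^\perp\Delta^{-1}(\beta(\phi)-B^{lo})+\nabla^\perp\Delta^{-1}\mathcal R .
\end{split}
\end{equation}
The first two terms are $O(\mu^{-1})$ in $L^2$. Since $\kappa$ is radial, the third is the convolution of $\beta(\phi)$ with a kernel of size $|x|^{-1}\langle\mu x\rangle^{-8}$, so it is $O(\mu^{-1}\cM\beta(\phi))$. The remainder $\mathcal R$ collects the terms containing $\eta-\nabla\gamma$. As $\eta$ is bounded in $L^6L^3$,
\begin{equation}\label{rem}
\|\nabla^\perp\Delta^{-1}\mathcal R\|_{L^{3/2}L^3}\les\|\mathcal R\|_{L^{3/2}L^{6/5}}\les_M\mu^{-1}\|(A\wedge\psi)_{>\mu/16}\|_2 .
\end{equation}

\begin{prop}\label{dyadic}
Assume $Y\le M$ and $\mu=\lambda/K\ge C_0^2\nu$. Let $f$ have spectrum in $\Sigma_{\lambda,\omega}$, with $Lf=G'+WG''$. Set $X(f)=\|f\|_{\mathcal S}+\lambda^{\frac12}\|w^{\frac12}f\|_2$. Then for $t_0\in J$,
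\[
X(f)+\|F\|_{V^2}\les_{M,K}\|f(t_0)\|_2+\|G'\|_\cN+(\nu/\lambda)^{\frac14}\|G''\|_2 .
\]
Moreover $\|Wf\|_2\les(\nu/\lambda)^{\frac14}X(f)$.
\end{prop}

\begin{proof}
The last claim follows from \eqref{wdom}. Hedberg's inequality gives $|A^{lo}|^2\les\cM|\phi|^2$, and we have $L^{3/2}L^3\subset L^2+L^1L^\infty$. So Lemma \ref{comm} i) and \eqref{Ahi} yield
\[
|\mathcal Q|\les(W^2+g+s'(t))(|f|+\lambda^{-1}|\nabla f|),\qquad\|g\|_2+\|s'\|_{L^1}\les1 .
\]
Divide $J$ into $O_\delta(1)$ intervals on which $\|g\|_2$, $\|s'\|_{L^1}$ and $\|\nabla A_{>\mu}\|_2$ are at most $\delta^2$. It suffices to treat one of them.

Let $\Gamma$ be the right side of the desired estimate. The quantity $X=X(f)$ is finite. By \eqref{cont} and \eqref{kato},
\[
\|f\|_{L^\infty L^2}^2+\lambda\|w^{\frac12}f\|_2^2\les\Gamma^2+\Gamma X+\delta^2X^2 .
\]
Apply $\tilde m(D)$ to \eqref{axial}. Use \eqref{dual} for the terms containing $w$ or $W$, and (F1) for the others. With \eqref{Ff} this gives $\|f\|_{\mathcal S}\les\|F\|_{V^2}\les\Gamma+(\Gamma X)^{1/2}+\delta X$. Choosing $\delta$ small finishes the proof.
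\end{proof}

\subsection{The Cauchy theory}

From now until Section \ref{REG} we take $\nu=0$. Let $\cU_t$ be the unitary operator $\cU_tg=t^{-1}e^{i|x|^2/4t}g(x/t)$. Recall that $\cU_t^{-1}e^{it\Delta}$ converges strongly to a unitary operator as $t\to\infty$. The statements below about positive times have the same proofs for negative times.

\begin{theo}\label{CT}
Let $\psi$ be a weak solution on an interval $J$, with $\|\psi\|_4\le M$.

i) If $\chi\in L^\infty L^2\cap L^4$ and $L\chi\in\cN$, then
\[
\|\chi\|_{\mathcal S}^2\les\sum_{\lambda,\omega}X(m_{\lambda,\omega}(D)\chi)^2\les_M\|\chi(t_0)\|_2^2+\|L\chi\|_\cN^2 .
\]
The equation $L\chi=0$ has a unique solution in this class for each $L^2$ datum, and the flow preserves inner products. In particular the energy of $\psi$ is conserved.

ii) (Small energy) There is an absolute $\epsilon_1>0$ such that weak solutions of energy at most $\epsilon_1$ satisfy $\|\psi\|_4\le1$.

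iii) (Regularity) If $u$ is smooth, then its Sobolev norms are bounded on $J$.

iv) (Asymptotic compactness) If $\sup J=\infty$, $L\chi=0$ and $t_n\to\infty$, then $\cU_{t_n}^{-1}\chi(t_n)$ is precompact in $L^2$.

v) (Scattering) If $u$ is smooth and $\sup J=\infty$, then $e^{-it\Delta}\psi(t)$ converges in $L^2$ as $t\to\infty$.
\end{theo}

We also need outgoing test functions, corrected by a phase of Dollard type, and a compactness statement.

\begin{lema}\label{out}
Assume $\|\psi\|_4\le M$, $L\chi=0$ and $\|\chi(t)\|_2\les1$ on $J$. Let $f=m_{\lambda,\omega}(D)\chi$, $g\in C_c^\infty$ and $1\le T\in J$. There is a real phase $\Theta$ such that for all $t\in J$ with $t\ge T$,
\[
\big|\langle f(t),e^{i\Theta(t)}\cU_tg\rangle-\langle f(T),\cU_Tg\rangle\big|\les_{M,\lambda,g}T^{-1/100}.
\]
If $u$ is smooth, one may take $\Theta=0$, with a constant that also depends on $N(u)$.
\end{lema}

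\begin{lema}\label{lim}
Let $\psi_n$ be weak solutions on intervals $J_n\ni0$ which tend to a nondegenerate interval. Assume that their energies and $L^4$ norms are bounded. Let $\chi_n$ solve the associated linear equations and be bounded in $L^2$. After applying isometries and passing to a subsequence, $\psi_n$ converges locally to a weak solution $\psi$, and $\chi_n$ converges in $L^2_{loc}$ to a solution of $L\chi=0$. Their dyadic pieces converge locally uniformly. If $J_n\ni t_n\to t$, then $\psi_n(t_n)\rightharpoonup\psi(t)$ and $\chi_n(t_n)\rightharpoonup\chi(t)$.
\end{lema}

\begin{proof}[Proof of Theorem \ref{CT}]
i) Sum Proposition \ref{dyadic} using Lemma \ref{comm} iv). The term $\|\psi\|_4^2\|\chi\|_4$ is absorbed after subdividing $J$. Since $L$ is formally symmetric, existence follows from the estimate by duality. Inner products are conserved because $[P_{\le\mu},\cV]\chi\to0$ in $L^{4/3}$ as $\mu\to\infty$.

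ii) Suppose the energy is at most $1$. On an interval where $\|\psi\|_4=1$, part i) gives $1\les\|\psi(t)\|_2$ with an absolute constant.

iii) The covariant derivatives satisfy $|LD^k\psi|\les\sum_{k_1+k_2+k_3=k}\prod_i|D^{k_i}\psi|$. By i), subdivision and induction on $k$, they are bounded in $\mathcal S$. So $\nabla u$ is bounded. Since the mass is conserved, $u$ stays in a compact set, and the Sobolev bounds follow.

iv) By i) it suffices to consider $f=m_{\lambda,\omega}(D)\chi$. Since $F\in V^2$, the functions $\cU_t^{-1}F(t)$ converge in $L^2$. By \eqref{BV}, the functions $e^{-i\theta(t,tx)}$ are precompact in $L^1_{loc}$. So $\cU_{t_n}^{-1}(e^{-i\theta}F)(t_n)$ is precompact. It is within $O(K^{-1})$ of $\cU_{t_n}^{-1}f(t_n)$, and $K$ is arbitrarily large.

v) Lemma \ref{out}, whose proof uses only i), shows that $\cU_t^{-1}\psi(t)$ converges weakly. By iv) it converges strongly.
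\end{proof}

\begin{proof}[Proof of Lemma \ref{out}]
By \eqref{Ahi} and \eqref{rem}, $(i\partial_t+\Delta+2iA^{lo}\cdot\nabla)f$ is bounded in $L^{4/3}+L^{6/5}L^{3/2}$. On $[T,\infty)$ the function $\Phi=e^{i\Theta}\cU_tg$ is $O(T^{-1/6})$ in the dual space. It remains to apply this operator to $\Phi$.

Split $A^{lo}=A^\flat+A^\sharp$, where $A^\flat(t)$ consists of the frequencies $\le t^{-7/8}$. Then $|\nabla^kA^\flat|\les t^{-7(k+1)/8}$. Define
\[
\Theta(t,x)=-\int_T^t\frac xt\cdot A^\flat\Big(t',\frac{t'x}t\Big)dt',\qquad\text{so that}\qquad\Theta_t+\frac xt\cdot(\nabla\Theta+A^\flat)=0 .
\]
For $|x|\les t$ we have $|\nabla\Theta|\les t^{-3/4}$ and $|\nabla^2\Theta|\les t^{-13/8}$. Hence
\[
\|(i\partial_t+\Delta+2iA^\flat\cdot\nabla)\Phi(t)\|_{L^2_x}\les t^{-3/2}.
\]
By \eqref{wdom}, $|A^{lo}_{\mu'}|\les\mu'^{-1/10}w$. Also $\|A^{lo}_{\mu'}\|_{L^1_x}\les\mu'^{-1}$ and $|\nabla\Phi|\les t^{-1}$. Summing over $\mu'\ge t^{-7/8}$,
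\[
\|w^{-\frac12}A^\sharp\cdot\nabla\Phi(t)\|_{L^2_x}^2\les t^{\frac{77}{80}-2}.
\]
This is integrable, and we pair it with $w^{1/2}f\in L^2$. The first claim follows.

If $u$ is smooth, then $A=\Pi\alpha$ and $\|\alpha(t)\|_1\les N^{1/2}$. So $A^\flat$ is $O(t^{-7/4})$ plus a projection of $A^{hi}$. Both contributions are acceptable with $\Theta=0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lim}]
By the equation and \eqref{basic}, each dyadic piece of $\psi_n$ and of $\chi_n$ is uniformly H\"older continuous. By \eqref{kato} with the weight $\langle x\cdot\omega\rangle^{-2}$, the pieces of large frequency $\lambda$ are $O(\lambda^{-1/2})$ in $L^2_{loc}$. This gives the convergence of $\psi_n$ and $\chi_n$. It follows that $A_n\to A$ in $L^2_{loc}$ and $V_n\rightharpoonup V$ in $L^2$, so the equations pass to the limit.

Choose the isometries so that $a_1(0)\les1$. By \eqref{trud}, the maps $u_n(t)$ are equicontinuous and locally bounded in $W^{1,p}$ for $p<2$. The frames are locally bounded in these spaces too. So $u_n$ converges, its equation passes to the limit, and for almost every $t$ a limit of the frames has the required properties.
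\end{proof}

\section{Energy dispersed solutions}\label{ED}

The $L^4$ norm is Galilean invariant, while \eqref{SM} is not. Concentration in $L^4$ may therefore occur on wave packets that no rescaling of $u$ detects. We now show that such packets follow the defocusing cubic NLS, and so cannot make the norm large.

\begin{theo}\label{EDT}
For each $E$ there are $M_*,\epsilon_*>0$ with the following property. If $\psi$ is a weak solution on a compact interval $J$, with energy at most $E$ and $\|\psi\|_4=M_*$, then
\[
\sup_\lambda\lambda^{-1/3}\|\psi_\lambda\|_6\ge\epsilon_* .
\]
\end{theo}

Consider a sequence $\psi=\psi_n$ of such solutions, extended by zero in time, with
\begin{equation}\label{disp}
\|\psi_n\|_4=M,\qquad\sup_\lambda\lambda^{-1/3}\|P_\lambda\psi_n\|_6\to0 .
\end{equation}
We must show that $M\le C(E)$. We pass to subsequences freely and usually omit $n$.

A \emph{packet} is a sequence
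\[
p=r^{-1}e^{i\xi\cdot x}\,\Phi\Big(\frac{t-t_0}{r^2},\frac{x-x_0-2(t-t_0)\xi}r\Big),\qquad r|\xi|\to\infty .
\]
All parameters depend on $n$. The functions $\Phi=\Phi_n$ have a common compact support, and each of their spatial derivatives is uniformly bounded. A bounded sequence of Mikhlin multipliers $m(D)$ acts on a packet as multiplication by $m(\xi)$, up to $o(1)$ in $L^4$.

Along a subsequence, the parameters of two packets either differ by a bounded symmetry or are asymptotically orthogonal. In the first case their sum is a packet. In the second case the product of any two fixed $L^4$ functions, placed in the two frames, tends to zero in $L^2$.

\begin{lema}\label{pack}
Assume \eqref{disp} and let $\delta>0$. Then $\psi$ is within $\delta$ in $L^4$ of the sum of boundedly many of its dyadic pieces. Along a subsequence, it is also within $\delta$ of a finite sum of orthogonal packets $p^j$, each a scalar multiple of its own frequency $\xi^j\in\R^2$.
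\end{lema}

\begin{proof}
Let $X_\lambda=\sum_{\lambda'\approx\lambda,\,\omega}X(m_{\lambda',\omega}(D)\psi)$, which is bounded in $\ell^2$. By \eqref{wdom}, $\|\psi_{\lambda'}\psi_\lambda\|_2\les(\lambda'/\lambda)^{1/4}X_\lambda$ for $\lambda'\le\lambda$. By the square function estimate, the sum of the pieces with $X_\lambda\le\epsilon$ has $L^4$ norm $\les(\epsilon^2|\log\epsilon|)^{1/4}$. This proves the first claim.

It remains to decompose one piece $f=m_{\lambda,\omega}(D)\psi$. For large $K$ it is close to $e^{-i\theta}F$. Apply (F1) and (F2) to $F$, and approximate each profile in $L^4$ by a $C_c^\infty$ function. By \eqref{BV}, on a profile of width $r$ we may replace $e^{-i\theta}$ by its spatial mollification at a small multiple of $r$. Time cutoffs are absorbed into $\Phi$. We obtain finitely many terms of the required form, except that $r|\xi|$ may stay bounded.

The frequency localization of $F$ forces $|\xi|+r^{-1}\approx\lambda$. So the terms with $r|\xi|$ bounded are supported in boundedly many parabolic cubes of side $\lambda^{-1}$. On these cubes, $f\to0$ in $L^4$ by \eqref{disp}, and so do the true packets. These terms can therefore be dropped. We then merge packets that are not orthogonal.

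Finally, $\|\Pi\psi_\lambda\|_2\les\lambda^{-1}$ by \eqref{sys}. Interpolating with \eqref{disp} and using the first claim, we get $\Pi\psi\to0$ in $L^4$. Applying $1-\Pi$ makes each packet parallel to its frequency.
\end{proof}

\begin{proof}[Proof of Theorem \ref{EDT}]
Let $\lambda=\lambda_n$ be one of the frequencies retained in Lemma \ref{pack}. Cover its annulus by $O(1)$ squares $R$ of side $\lambda/100$. Let $m$ be a product of two smoothed indicator functions of intervals, equal to $1$ on $R$ and supported in $2R$, with $m(\lambda\,\cdot)$ independent of $n$. Set
\[
f=e_1\,m(D)\frac{D}{|D|}\cdot\psi .
\]
Here $D=-i\nabla$. The function $f$ has only one nonzero component, and the $L^4$ norm of this multiplier does not depend on the smoothing.

\emph{Step 1: the limiting equation.} For fixed $m$ and $K$ we claim that
\begin{equation}\label{van}
\|B\|_2+\|\beta(\phi)\|_2+\|Lf\|_{4/3}+\|s\|_{L^1}\to0,\qquad\big\|\mathcal Q-\tfrac12|\psi|^2f\big\|_\cN\to0 .
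\end{equation}
In a multilinear expression that is bounded on $L^4$, we may replace $\psi$ by $\sum p^j$ and let $\delta\to0$ afterwards. A Calder\'on-Zygmund transform of $|p^j|^2$ is dominated by a fixed $L^2$ function in the frame of $p^j$. Hence all interactions between different packets vanish in the limit.

Since $\beta(p^j)=0$, both $B$ and $\beta(\phi)$ tend to zero in $L^2$. So do $\nabla A$, $|A|^2$, $|A^{lo}|^2$ and $A\wedge\psi$. Multipliers act in the same way on $p^j$ and on $A_0(p^j)p^j$, so their commutators with $A_0$ tend to zero. Together with Lemma \ref{comm} iv), this proves the first part of \eqref{van}.

Only the first term of \eqref{Ahi} survives in $\lambda A^{hi}$. The potential $A_0^{lo}$ and the term with $\gamma_{\le\mu}$ come from packets on which $f$ vanishes. For a packet $p$ whose frequency lies in the support of $m$, write $\hat\xi=\xi/|\xi|$. The remaining potentials are
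\[
A_0=\big(\Delta^{-1}(\hat\xi\cdot\nabla)^2-\tfrac12\big)|p|^2,\qquad2\xi\cdot A^{hi}=\hat\xi\cdot\Pi(\hat\xi|p|^2)=\big(1-\Delta^{-1}(\hat\xi\cdot\nabla)^2\big)|p|^2 .
\]
Their sum is $\frac12|p|^2$. This proves \eqref{van}.

\emph{Step 2: closing the equation.} Given $\epsilon>0$, choose a sufficiently accurate decomposition into packets. Then choose $m$ so that it equals $0$ or $1$ at each of the finitely many limiting frequencies. With this choice, $|\psi|^2f$ is close to $|f|^2f$ in $L^{4/3}$, and $\tilde m(D)$ acts on the latter as the identity up to $o(1)$. Finally choose $K$ large. By \eqref{axial} and \eqref{Ff},
\[
(i\partial_t+\Delta)F=\tfrac12|F|^2F+\tilde m(D)(\lambda^{\frac12}w^{\frac12}g)+\mathcal E,\qquad\|\mathcal E\|_\cN\le\epsilon+o(1).
\]
By \eqref{cont}, \eqref{kato} and \eqref{van},
\[
\|g\|_2+\|F\|_{L^\infty L^2}\les\|f(t_0)\|_2+o(1),
\]
where $t_0=\min J$. The constants here and in \eqref{dual} are independent of $M$, $K$ and $m$.

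\emph{Step 3: conclusion.} By \eqref{dual}, we can divide $J$ into $O(1)$ intervals on each of which the Duhamel integral of the last two terms is small in $\mathcal S$. Subtract this integral from $F$. Then (F3) and a continuity argument give $\|F\|_4\les1$. If $\|f(t_0)\|_2$ is small, the Strichartz estimates give a linear bound. In all cases
\[
\|f\|_4\le C(E)\big(\|f(t_0)\|_2+\epsilon\big)+o(1).
\]
Since $\Pi\psi\to0$, these finitely many functions $f$ control the retained pieces $\psi_\lambda$ in $L^4$. Sum in $\ell^2$, let $\epsilon\to0$, and recall that the other pieces contribute at most $\delta$. We obtain $M\le C(E)$.
\end{proof}

\section{Critical elements}\label{CC}

A \emph{critical element} is a nonzero weak solution whose lifespan is a union of consecutive compact intervals $I^k$, $k\in\Z$, with the following properties. There are dyadic numbers $\lambda_k$ and points $x_k$ such that
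\[
|I^k|\approx\lambda_k^{-2},\qquad\lambda_{k+1}\approx\lambda_k,\qquad\lambda_k|x_{k+1}-x_k|+\|\psi\|_{L^4(I^k\times\R^2)}\les1,
\]
and the set $\{\lambda_k^{-1}\psi(t,x_k+\lambda_k^{-1}\cdot):k\in\Z,\ t\in I^k\}$ is precompact in $L^2$.

If we rescale a critical element at any sequence of indices $k_n$, Lemma \ref{lim} gives a subsequential limit. This limit is again a critical element, with scales $\lim_n\lambda_{k_n+k}/\lambda_{k_n}$.

Let $\cF$ be as in Theorem \ref{BT}, and let $\cC$ be the set of weak solutions that are local limits of rescalings of members of $\cF$. By a diagonal argument, $\cC$ is closed under rescalings and local limits.

\begin{theo}\label{cc}
i) The set $\cC$ contains a critical element.

ii) Every critical element is defined for all $t\in\R$.
\end{theo}

Call two sequences of parameters $(t_n,x_n,\lambda_n)$ and $(t_n',x_n',\lambda_n')$ \emph{equivalent} if
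\[
|\log(\lambda_n/\lambda_n')|+\lambda_n^2|t_n-t_n'|+\lambda_n|x_n-x_n'|
\]
is bounded, and \emph{orthogonal} if it tends to infinity. The main point is that orthogonal bubbles cannot share energy, even when they occur at different times.

\begin{prop}\label{bessel}
Let $\psi_n$ be weak solutions on $J_n$ with bounded energies and $L^4$ norms. Consider finitely many pairwise orthogonal parameter sequences with $t_n^i\in J_n$ and $|J_n|\gtrsim(\lambda_n^i)^{-2}$. Let $\Psi^i$ be the limits of the corresponding rescalings. Then
\[
\sum_iE(\Psi^i)\le\liminf_nE(\psi_n).
\]
\end{prop}

\begin{proof}
Let $\chi_n^i$ solve the linear equation associated with $\psi_n$, with datum at time $t_n^i$ whose $i$-th rescaling is $\Psi^i(0)$. Inner products are conserved, and $\langle\psi_n,\chi_n^i\rangle\to\|\Psi^i(0)\|_2^2$. By Bessel's inequality it suffices to show that $\langle\chi_n^i,\chi_n^{i'}\rangle\to0$ for $i\ne i'$.

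Work in the $i$-th rescaling, and let $\chi$ be the limit of $\chi_n=\chi_n^{i'}$. We show that $\chi=0$. Let $\tau_n$ be the rescaled time $t_n^{i'}$. If $\tau_n\to\tau\in\R$, then orthogonality gives $\chi(\tau)=0$, and we are done.

Suppose instead that $\tau_n\to\infty$; the case $\tau_n\to-\infty$ is the same. Fix $m=m_{\lambda,\omega}$ and $g\in C_c^\infty$. For any real phases $\Theta_n$,
\[
\langle m(D)\chi_n(\tau_n),e^{i\Theta_n}\cU_{\tau_n}g\rangle\to0 .
\]
Indeed, if the two scales are not comparable, the first factor tends to zero in $L^2$. If they are comparable, the first factor is precompact modulo translations, while the second is bounded in $L^2$ and tends to zero uniformly. Lemma \ref{out} now gives
\[
|\langle m(D)\chi(T),\cU_Tg\rangle|\les T^{-1/100}.
\]
Summing over $m$ with Theorem \ref{CT} i), we find that $\cU_T^{-1}\chi(T)\rightharpoonup0$. By Theorem \ref{CT} iv) the convergence is strong. Since $\|\chi(T)\|_2$ is constant, $\chi=0$.
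\end{proof}

\begin{proof}[Proof of Theorem \ref{cc}]
i) Consider any $\psi_n\in\cC$ with consecutive intervals $I_n^k$, $|k|\le n$, on each of which the $L^4$ norm equals $M_*$. We have
\[
\|\psi_\lambda\|_6^6\les\min\big(\|\psi_\lambda\|_\infty^2\|\psi\|_4^4,\ \lambda^4|J|\big)
\]
on any interval $J$. So Theorem \ref{EDT} provides parameters with $t_n^k\in I_n^k$ and
\[
|P_{\lambda_n^k}\psi_n(t_n^k,x_n^k)|\gtrsim\lambda_n^k,\qquad|I_n^k|\gtrsim(\lambda_n^k)^{-2}.
\]
By H\"older continuity, the first bound persists on a parabolic cube of comparable size inside $I_n^k\times\R^2$.

Along a subsequence, any two of these parameter sequences are equivalent or orthogonal. This divides $\Z$ into classes. Each class has a limit in $\cC$, obtained by applying Lemma \ref{lim} on $\bigcup_{|k|\le l}I_n^k$ for every $l$. This limit has energy $\gtrsim1$. By Proposition \ref{bessel} there are finitely many classes, so one of them is infinite. Its limit has infinite $L^4$ norm, because each index in the class contributes $\gtrsim1$ on its own time interval.

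Applying this to members of $\cF$, we see that
\[
E_*=\inf\{E(\psi):\psi\in\cC,\ \|\psi\|_4=\infty\}
\]
is finite. If $E(\psi_n)\to E_*$ in the construction above, then the infinite class uses all the energy. In that case there is only one class. Starting from a minimizing sequence, we obtain $\psi\in\cC$ with energy $E_*$ and infinite $L^4$ norm in both time directions.

Divide its lifespan into intervals $I^k$ on which the norm is $M_*$, and choose $(t_k,x_k,\lambda_k)$ as above. Apply the construction to $I_n^k=I^{k_n+k}$, for an arbitrary sequence $k_n$. There is again one class, which gives the required relations between neighboring parameters. Moreover, for $t_n\in I^{k_n}$ the rescaled functions $\psi(t_n)$ have a weak subsequential limit with energy $E_*$, so they converge strongly. Thus $\psi$ is a critical element.

ii) Suppose that the lifespan has a finite endpoint $T$. Then $\lambda_k\to\infty$ there, so $\psi(t)\to0$ in $L^1_{loc}$ by compactness. By \eqref{trud} and the equation, $u(t)$ converges in $L^1_{loc}$ as $t\to T$. The limit is a constant, which we may take to be $o$. Then \eqref{trud} shows that $a_R\les1$ between any fixed $t$ and $T$, uniformly in $R\ge1$. Hence
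\[
\int\chi_R(u_3(t)-1)dx\les\Big|\int_t^T\|\psi(t')\|_{L^2(|x|\ge R)}dt'\Big|\to0\quad\text{as }R\to\infty .
\]
So $u\equiv o$, a contradiction.
\end{proof}

\section{Additional regularity}\label{REG}

\begin{theo}\label{reg}
For every $k$, the set $\cC$ contains a critical element with $u\in C^k(\R\times\R^2)$.
\end{theo}

This follows from a long time estimate which holds to every order.

\begin{prop}\label{long}
Let $\psi$ be a critical element and let $s>0$. For every $\nu$ and every finite union $J$ of consecutive intervals $I^k$,
\[
Y_\nu(J)\les_{s,\psi}1+\sum_{I^k\subset J}\min(1,\lambda_k/\nu)^s .
\]
\end{prop}

\begin{proof}
Fix $K$. First let $J$ be any interval with $Y=Y_\nu(J)\le1$. Put
\[
x(\lambda)^2=\sum_{\lambda'\ge\lambda/8,\ \omega}X(m_{\lambda',\omega}(D)\psi)^2 .
\]
For $\lambda\gg\nu$ and $t_0\in J$, Proposition \ref{dyadic} and Lemma \ref{comm} ii) give
\begin{equation}\label{rec}
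\begin{split}
x(\lambda)&\les\|\psi_{>\lambda/C_0}(t_0)\|_2+\big(Y^{\frac14}+(\nu/\lambda)^{\frac14}\big)\,a(\lambda/8C_0),\\
\|\psi_{>\lambda}\|_{\mathcal S}&+(\lambda/\nu)^{\frac14}\|W\psi_{>\lambda}\|_2\les x(\lambda).
\end{split}
\end{equation}
In particular $x(\lambda)\les1$.

Assume also that $\|\psi_{>\nu}\|_{L^\infty L^2}\le\eta$ on $J$. Interpolation with $L^3L^6$ gives $\|\psi_{>\lambda}\|_4\les\eta^{1/4}$. Therefore
\[
a(\lambda)\les\eta^{\frac14}+(\nu/\lambda)^{\frac14}a(\lambda/8C_0).
\]
The last coefficient tends to zero as $\lambda/\nu\to\infty$, so iteration gives $a(\Lambda\nu)\les_s\eta^{1/4}+\Lambda^{-s}$. By Lemma \ref{comm} i), $Y_{\Lambda\nu}(J)\les a(\Lambda\nu)^2$. Choosing first $\Lambda$ large and then $\eta$ small, we arrange that $Y_{\Lambda\nu}(J)\le\Lambda^{-s}$.

Now let $J$ be as in the statement. By compactness there is $c>0$ such that $\|\psi_{>\nu}(t)\|_2\le\eta$ on $I^k$ whenever $\lambda_k<c\nu$. Each $I^k$ with $\lambda_k\ge c\nu$ contributes $O(1)$ to $Y_{\Lambda\nu}(J)$. Each stretch $J'$ between such intervals splits into at most $1+Y_\nu(J')$ intervals to which the previous paragraph applies. Thus
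\[
Y_{\Lambda\nu}(J)\le\Lambda^{-s}Y_\nu(J)+C\big(1+\#\{k:I^k\subset J,\ \lambda_k\ge c\nu\}\big).
\]
Since $Y_\nu(J)$ is bounded as $\nu\to0$, iterating this inequality proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{reg}]
We first reduce to bounded frequency, as in \cite{KTV}. For every $R$ there is an index $k$ such that $\lambda_i\le2\lambda_k$ whenever $|i-k|\le R$. Otherwise there would be a chain of indices, with steps at most $R$, along which $\lambda_k$ at least doubles. Then $\lambda_k$ would grow exponentially in one direction, contradicting Theorem \ref{cc} ii). Taking a limit at these indices, we may assume that $\sup_k\lambda_k<\infty$.

\emph{Case 1: $\sum_k\lambda_k^s<\infty$ for some $s$.} By Proposition \ref{long}, $Y_1(\R)<\infty$. By Lemma \ref{comm} i) it follows that $Y_\nu(\R)\to0$ as $\nu\to\infty$. Since $\lambda_k\to0$, we can let $t_0\to\infty$ in \eqref{rec} and discard the first term. For large $\nu$ and $\lambda/\nu$, the remaining coefficient is as small as we wish. So $x(\lambda)$ decays faster than any power, and $\psi\in L^\infty H^\infty$.

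\emph{Case 2: $\sum_k\lambda_k^s=\infty$ for all $s$.} Fix a large $s$. Let $n(\lambda)$ be the number of indices $|k|\le l$ with $\lambda_k=\lambda$, and choose the level that maximizes $n(\lambda)\lambda^s$. The maximum tends to infinity with $l$, since otherwise $\sum\lambda_k^{s+1}$ would converge. Rescale so that this level is $1$. Then
\[
n(1)\to\infty,\qquad n(\lambda)\le n(1)\lambda^{-s}.
\]
Proposition \ref{long}, with exponent $s+1$, gives
\[
\sum_{|i|\le l}Y_\nu(I^i)\les n(1)\nu^{-s}\qquad\text{for }1\le\nu\le n(1)^{1/s}.
\]
Average over the middle half of the indices $k$ with $\lambda_k=1$. One of them satisfies
\[
\sum_{|i|\le l}\ \sum_{1\le\nu\le n(1)^{1/s}}\langle i-k\rangle^{-2}\nu^{s-1}Y_\nu(I^i)\les1 .
\]
Take a limit at these indices as $l\to\infty$. We obtain a critical element with $\|\psi_{>\nu}\|_4^4\les_J\nu^{1-s}$ on every compact interval $J$. On $J$, the H\"older norm of $\psi_\nu$ grows at most like a fixed power of $\nu$. So for large $s$, any prescribed number of spatial derivatives of $\psi$ are bounded on $J\times\R^2$.

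In both cases \eqref{fields} gives similar bounds for $A$. The map and its frame solve a linear system in $x$ with coefficients $\psi$ and $A$. With \eqref{trud}, this bounds the spatial derivatives of $u$ locally. The equation then gives the time derivatives.
\end{proof}

\section{The virial argument}\label{VIR}

\begin{theo}\label{rigid}
If $\epsilon_0$ is a sufficiently small absolute constant, then no critical element is a local limit of rescalings of smooth solutions that have bounded energies and satisfy \eqref{defect}.
\end{theo}

\begin{proof}
Suppose that $u=\lim g_nu_n$ is such a critical element, where $g_n$ are isometries and $E_{\xi_n}(u_n(t))\le\epsilon_0$ for all $t$. Its $L^4$ norm is infinite, by compactness. Taking $\epsilon_0\le\epsilon_1$, we have $E(u)>\epsilon_0$.

\emph{Step 1: the limit has finite mass.} We use \eqref{Exi}. If $\xi_n\to0$ along a subsequence, then $E(u)\le\epsilon_0$ because $Z$ is bounded. This is impossible, so $|\xi_n|\gtrsim1$. The last term of \eqref{Exi} then bounds $u_n$ in $L^1_{loc}$. Hence $g_n$ is bounded, and we may take it to be the identity. If $|\xi_n|\to\infty$, the same term gives $u\equiv o$. So we may assume $\xi_n\to\xi\ne0$. Since
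\[
q=\tfrac12|Z|^2+\frac{q^2}{q+2},
\]
lower semicontinuity gives
\begin{equation}\label{inh}
E_\xi(u(t))\le\epsilon_0,\qquad\sup_tN(u(t))<\infty .
\end{equation}
The field $Z$ is angular, so $\|\nabla d(t)\|_2^2\le2\epsilon_0$. Apply (F4) to $(d-1)_+$. It shows that $\int_{d>2}q^2dx$ is at most a small multiple of $|\{d>1\}|$ when $\epsilon_0$ is small. We fix the absolute constant $\epsilon_0$ so that
\begin{equation}\label{moser}
\int_{d>2}q^2dx\le\frac14\int q^2dx,\qquad\int q^2dx\les N .
\end{equation}
We also have
\begin{equation}\label{aj}
|\alpha|\le\min(1,\sqrt q)\,|\nabla u|,\qquad|j|\le\sqrt{q(q+2)}\,|\nabla u| .
\end{equation}
Integrating \eqref{laws} against $\chi_R$ now shows that $N$ and $P$ are conserved. Finally $P\ne0$, because $E_\xi(u)<E(u)$.

\emph{Step 2: localization.} By \eqref{aj} and compactness, $|P|\les R\lambda_k^{-1}+o_{R\to\infty}(1)$ uniformly in $k$. So $\lambda_k$ is bounded above. If $\lambda_k\to0$ along a sequence, the rescaled masses tend to zero, and the limiting critical element is constant. This is impossible, so $\lambda_k\approx1$. Thus there is a Lipschitz path $x(t)$ about which the energy is tight, uniformly in $t$. By \eqref{aj}, so are $\alpha$ and $j$ in $L^1$.

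We may assume that $q$ is tight as well. Indeed, the limits of the translates $u(t_n+t,x(t_n)+x)$ form a sequentially compact set of critical elements. They satisfy \eqref{laws} and \eqref{inh}, so the conclusions above apply to them. The mass is lower semicontinuous on this set, and we replace $u$ by a minimizer. If its mass were not tight, a further limit would have smaller mass.

\emph{Step 3: monotonicity.} Let $\zeta=P/N\ne0$, and define
\[
\mathcal G(t)=\int\chi_R\,x\cdot(\alpha-\zeta q)dx .
\]
Consider $0\le t\le cR$, with $c$ so small that $|x(t)|\le R/2$ for large $R$. The density $\alpha-\zeta q$ is tight and has integral zero. Hence $\mathcal G=o(R)$ as $R\to\infty$. The tensor $T$ is traceless, so \eqref{laws} and tightness give
\[
\mathcal G'=\int\mathfrak v-\zeta\cdot j\,dx+o(1)=\int\mathfrak v-\zeta\cdot j-2\zeta\cdot(\alpha-\zeta q)\,dx+o(1).
\]
The last integrand is at least
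\[
2q(q+1)|\nabla\vartheta|^2-q(q+4)\,\zeta\cdot\nabla\vartheta+2q|\zeta|^2\ \ge\ |\zeta|^2\,\frac{q^2(8-q)}{8(q+1)} .
\]
The ratio $(8-q)/(q+1)$ is at least $1$ for $d\le2$, and at least $-1$ everywhere. By \eqref{moser},
\[
\mathcal G'\ge\frac{|\zeta|^2}{16}\int q^2dx-o(1).
\]
Since $q$ is tight and $N>0$, the integral is bounded below. So $\mathcal G$ increases by a fixed multiple of $R$ on $[0,cR]$. This contradicts $\mathcal G=o(R)$.
\end{proof}

\section{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{MT}]
Fix $E$, and let $\cF$ be the family of smooth solutions on compact intervals that have energy at most $E$ and satisfy \eqref{defect}. If their scattering sizes were unbounded, Theorem \ref{cc} would give a critical element, contradicting Theorem \ref{rigid}. So $S_I(u)\le C(E)$ on the maximal interval of existence. Theorem \ref{CT} iii) and Theorem \ref{local} give global existence and the Sobolev bounds. Theorem \ref{CT} v) gives scattering.
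\end{proof}

\begin{proof}[Proof of Theorem \ref{BT}]
Part i) is the combination of Theorems \ref{cc} and \ref{reg}.

For part ii), the fields $B,A,A_0$ in \eqref{fields} and their low frequency versions change sign. Since the maps are now bounded, \eqref{trud} is not needed, and in Theorem \ref{cc} ii) we use $1-u_3$ in place of $u_3-1$. The laws \eqref{laws} and Theorem \ref{CT} v) play no role in Theorems \ref{cc} and \ref{reg}. The sign matters only in the proof of Theorem \ref{EDT}, where the limiting nonlinearity becomes $-\frac12|F|^2F$. There $\|F(t)\|_2^2\le2\sup_\cF E<2\|Q\|_2^2$, so the focusing part of (F3) applies.
\end{proof}

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{comm}]
i) The difference $\psi\otimes\bar\psi-\ell\otimes\bar\ell$ is $O(W|h|+|h|^2)$, so its $L^2$ norm is $\les Y^{1/2}$. The same bound holds with $\psi_{\le\mu}$ in place of $\psi$. This handles $B$, $A_0$, $\cM\nabla A$ and $W_\mu^2$. The part of $A$ generated by $\beta(\ell)$ is bounded by $|x|^{-1}*|\ell|^2\les W$, by Hedberg's inequality. The rest is estimated in $L^4$ as in \eqref{basic}.

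At frequencies above $\mu'$, the product $\psi\otimes\bar\psi$ contains a factor $\psi_{>\mu'/8}$, and the other factor is $O(W+\cM h)$. This gives the high frequency bounds for $B$, $A_0$ and $\nabla A$, with $a(\mu'/8)$ on the right. For $|A|^2$ and $A\wedge\psi$ we split in the same way, and use
\[
\|A_{>\lambda}\|_4^2+\lambda\|A_{>\lambda}\|_2\les\|B_{>\lambda}\|_2,\qquad|A_{\le\lambda}|+|\psi_{\le\lambda}|\les\lambda,\qquad|A|\les W+g^{\frac12}.
\]

ii) and iv) Let $\mu'=\mu/2^{10}$ and $m=m_{\lambda,\omega}$ with $\lambda\ge\mu$. Then
\[
m(D)(V\psi)=m(D)\big(V\psi_{>\mu'}+V_{>\mu'}\psi_{\le\mu'}\big).
\]
By i), the expression in parentheses has the required bounds in $L^{4/3}+WL^2$. The Littlewood-Paley inequality gives the square summation. The term $Vm(D)\psi$ is handled by the square function of $\psi_{>\mu'}$.

For the magnetic term, $\dv A=0$ gives
\begin{equation}\label{ker}
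[m(D),A\cdot\nabla]\chi(x)=\int\nabla\check m(x-y)\cdot(A(y)-A(x))\chi(y)dy,
\end{equation}
and $|A(x)-A(y)|\les|x-y|(\cM\nabla A(x)+\cM\nabla A(y))$. Together with the similar formula for $[m(D),A]$, this proves the second estimate in iv).

For the square sum, split $\psi$ into the frequencies comparable to $\lambda$, much smaller than $\lambda$, and much larger than $\lambda$. For the first part use \eqref{ker}, part i) and the vector valued maximal inequality. The second part contributes $m(D)(A_{\approx\lambda}\cdot\nabla\psi_{\ll\lambda})$, which is dominated by an average of $\lambda|A_{\approx\lambda}|(W+\cM h)$. The third part has $L^{4/3}$ norm
\[
\les\sum_{\lambda'\gg\lambda}\frac{\lambda}{\lambda'}\|\nabla A_{\approx\lambda'}\|_2\|h\|_4 .
\]
All three are square summable, with the stated bounds. When $\nu=0$, the argument applies to any $\chi$ in place of $\psi$. This completes the proof of iv).

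iii) Both $L\phi$ and $\mu c$ are bounded in $L^{4/3}+WL^2$. For the contribution of $\psi_{>\mu/16}$ this follows from i) and \eqref{ker}. The contribution of $\psi_{\le\mu/16}$ involves only $V_{>\mu/8}$ and $\mu A_{>\mu/8}$, which are bounded in $L^2$. Hence the products of $L\phi$ and $\mu c$ with $\phi_{>\mu/16}$ are bounded in $L^1$.

For the products with $\phi_{\le\mu/16}$, the convolution with $\kappa_\mu$ allows us to replace $L\phi$ by
\[
P_{\le\mu/4}L\phi=P_{\le\mu/4}\big(V_{>\mu/8}\psi_{>\mu}-2i\dv(A_{>\mu/8}\psi_{>\mu})\big),
\]
and similarly for $\mu c$. These are dominated by averages of $g'|\psi_{>\mu}|$, with $g'$ bounded in $L^2$. Since $|\phi_{\le\mu/16}|\les W+\cM h$, these products are also bounded in $L^1$.
\end{proof}

\end{document}
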